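# Tight approximation thresholds for the average curve problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchin, Driemel and Struijs proved that computing an exact average of $m$ curves with at most $n$ vertices each is hard under the discrete and continuous Fréchet distances and under dynamic time warping (DTW). They asked whether some constant approximation factor is hard. We determine the approximation thresholds.

For the Fréchet median, the threshold is $2$. For the standard DTW mean it is $(mn)^{1/2\pm o(1)}$: we prove hardness for the factor $(mn)^{1/2-\varepsilon}$ and give a polynomial-time $O(\sqrt{mn})$-approximation.

The lower bounds hold for curves on the line. They give NP-hardness and W[1]-hardness in $m$, and under the Exponential Time Hypothesis (ETH) they exclude time $f(m)n^{o(m)}$.

## 1. Introduction

### The problems

A curve is a finite nonempty sequence of points in $\mathbb R^d$, joined by segments. A *warping path* between curves $x$ and $y$ is a sequence of index pairs from $(1,1)$ to $(|x|,|y|)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. Vertices that occur in a common pair are *matched*, or *partners*. Minimizing over warping paths $P$, put

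$$
d_{dF}(x,y)=\min_P\max_{(s,t)\in P}\|x_s-y_t\|,\qquad
D_p(x,y)=\min_P\sum_{(s,t)\in P}\|x_s-y_t\|^p .
$$

The continuous Fréchet distance $d_F(x,y)$ is the infimum of $\max_\tau\|x(\tau)-y(h(\tau))\|$ over increasing homeomorphisms $h$ of $[0,1]$. Both Fréchet distances satisfy the triangle inequality and are computable in polynomial time, and $d_F\le d_{dF}$.

Fix positive integers $p,q$. Given curves $x_1,\dots,x_m$ with at most $n$ vertices each, we seek a curve $c$, of any length, that minimizes

$$
\sum_i d_F(c,x_i)^q,\qquad \sum_i d_{dF}(c,x_i)^q,\qquad\text{or}\qquad \sum_i D_p(c,x_i)^{q/p}.
$$

We call the first two problems the *Fréchet $q$-mean*; the case $q=1$ is the median. The third is the *$(p,q)$-DTW mean*, whose standard cases are $p=q=1$ and $p=q=2$. Constants in $O(\cdot)$ may depend on $p$ and $q$.

### Previous results

**Exact hardness.** Buchin, Driemel and Struijs [1] showed that the Fréchet median and the $(p,q)$-DTW mean are NP-hard and W[1]-hard in $m$, and have no $f(m)n^{o(m)}$ algorithm under ETH. Bulteau, Froese and Niedermeier [2] proved this for $(2,2)$-DTW, even on binary inputs.

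**Hardness of approximation.** The conclusion of [1] sketches a lower bound of $1+\Omega(1/m)$ for the Fréchet median and a bound tending to $1$ for DTW. It asks for a constant lower bound. The DTW question is posed again in [3]. I know of no earlier result that excludes an approximation scheme for any of these problems.

Hardness within $2-\varepsilon$ was known for other problems, including the discrete Fréchet 1-*center* [4] and $k$-median in $\ell_\infty$ with a large constant number of centers [5].

**Algorithms.** The best input curve is a $2^q$-approximate Fréchet $q$-mean. By Lemire's weak triangle inequality [6], it is an $O(n^{q/p})$-approximate DTW mean. Much better ratios are available when the center has a constant number of vertices [1, 3, 7], but those algorithms are not polynomial for unrestricted centers.

### New results

Call a ratio $\alpha$ **hard** if the problem of distinguishing $\mathrm{OPT}\le t$ from $\mathrm{OPT}>\alpha t$

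1. is NP-hard,
2. is W[1]-hard with parameter $m$, and
3. has no $f(m)n^{o(m)}$-time algorithm for any computable $f$, unless ETH fails.

In this language, the hardness theorems of [1] say that the ratio $1$ is hard.

**Theorem 1.** *Let $0<\varepsilon<1$. For the discrete and the continuous Fréchet $q$-mean of curves in $\mathbb R$, the ratio $2^q-\varepsilon$ is hard. Moreover, approximation within $2^q(1-m^{-1+\varepsilon})$ is NP-hard, whereas the best input curve achieves $2^q(1-m^{-1})$.*

**Theorem 2.** *Let $C\ge0$ and $0<\varepsilon<q/(2p)$. For the $(p,q)$-DTW mean of curves in $\mathbb R$, the ratio $m^C n^{q/(2p)-\varepsilon}$ is hard. In particular, $(mn)^{q/(2p)-\varepsilon}$ is hard. This holds for inputs that use only six integer values of polynomial magnitude.*

**Theorem 3.** *In any dimension, one can compute in deterministic polynomial time a list of curves with the following property. For every curve $c$, some listed curve $z$ satisfies*

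$$
D_p(z,x_i)\le O\big(\min\{n,\sqrt{mn}\}\big)\cdot D_p(c,x_i)\qquad\text{for all } i .
$$

*In particular, the best listed curve is an $O((mn)^{q/(2p)})$-approximate $(p,q)$-DTW mean.*

Thus, unless P = NP, the constant $2^q$ is optimal for the Fréchet distances, and the exponent $q/(2p)$ of $mn$ is optimal for DTW. If the DTW ratio is measured in $n$ alone, with $m$ unrestricted, the optimal exponent lies between $q/(2p)$ and $q/p$. We do not determine it.

The lower bounds extend to every dimension, because projecting a center onto the line containing the inputs does not increase its cost.

The only hardness facts we use concern $k$-Clique on $\nu$-vertex graphs. It is NP-hard, it is W[1]-hard in $k$, and under ETH it has no $f(k)\nu^{o(k)}$ algorithm [8, Chapters 13–14].

Some ingredients have precedents. Cyclic shifts serve as an intermediate problem in [2]. Long runs are used to force DTW matches in [1, 9]. We also use a Sidon set of Erdős–Turán type, pairwise independent hashing, and the standard greedy curve simplification (see [10]).

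## 2. A rotation problem

An instance of **Rotation** consists of $L$-periodic words $w_1,\dots,w_\mu:\mathbb Z\to\{-1,0,1\}$. A *solution* is a choice of integer shifts $s_1,\dots,s_\mu$ such that there are no $t,i,j$ with

$$w_i(t+s_i)=1\quad\text{and}\quad w_j(t+s_j)=-1 .$$

Equivalently, there are $s_i\in\{0,\dots,L-1\}$ and a function $\zeta:\mathbb Z\to\{-1,1\}$ with

$$
w_i(t+s_i)\in\{0,\zeta(t)\}\qquad\text{for all } i,t. \tag{1}
$$

**Lemma 4.** *There is a polynomial-time reduction from $k$-Clique to Rotation that produces $\mu=k+1$ distinct words.*

*Proof.* Let the graph have vertex set $[\nu]=\{1,\dots,\nu\}$, where $2\le k\le\nu$. Put $\gamma_u=2\nu u^2+u$ and $Q=6\nu^3$.

The integer $\gamma_v-\gamma_u$ has absolute value less than $Q/2$, so it is determined by its residue modulo $Q$. It in turn determines $v-u$, by reduction modulo $2\nu$, and then $v^2-u^2$. Hence the residues $\gamma_v-\gamma_u$ with $u\ne v$ are nonzero and pairwise distinct.

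For $0\le i<j\le k$, define $A_{ij}\subseteq\mathbb Z_Q$ by

$$
A_{0j}=\{\gamma_u:u\in[\nu]\},\qquad
A_{ij}=\{\gamma_v-\gamma_u: u,v\text{ adjacent}\}\quad(i\ge1).
$$

Consider the system

$$
d_j-d_i\in A_{ij}\qquad(0\le i<j\le k) \tag{2}
$$

over $\mathbb Z_Q$. A clique $u_1,\dots,u_k$ gives the solution $d_0=0$, $d_j=\gamma_{u_j}$. Conversely, any solution has $d_j-d_0=\gamma_{u_j}$ for some vertices $u_j$. These vertices are pairwise adjacent, by the uniqueness of differences.

We encode (2) by words $w_0,\dots,w_k$. Let $T=\binom{k+1}2$. One period of each word consists of $Q$ blocks, indexed by $\mathbb Z_Q$, of the form

$$(1,1,-1,e_1,-1,e_2,-1,\dots,e_T,-1).$$

Blocks have length $B=2T+3$, so $L=QB$. The slots $e_1,\dots,e_T$ correspond to the pairs $i<j$. The slot of $(i,j)$ is filled as follows:

- $w_i$ has $1$ in block $0$;
- $w_j$ has $-1$ in every block whose index is not in $A_{ij}$;
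- all other entries in this slot, in all words, are $0$.

In particular, the words are distinct.

Any two consecutive positions include a $-1$, except for the initial $1,1$ of a block. So in a solution all shifts are congruent modulo $B$. After a common translation we may write $s_i=Bd_i$.

For shifts of this form, the fixed entries agree. In the slot of $(i,j)$, the $1$ of $w_i$ meets block $d_j-d_i$ of $w_j$. The shifts are therefore a solution exactly when (2) holds. ∎

From now on the words are numbered $1,\dots,\mu$.

## 3. The Fréchet distances

We encode each word by a zigzag curve. If Rotation has a solution, one curve is within distance $1$ of all the zigzags. Otherwise no curve is within distance less than $2$ of all of them. We then concatenate zigzags so that even a small fraction of the input curves contains the whole instance.

### Construction

For integers $t$ with $|t|<31L$, define

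$$
E(t)=\min\{20,\ 31-|t|/L\},\qquad
h_i(t)=\begin{cases}20+2w_i(t)&|t|\le9L,\\ E(t)&\text{otherwise.}\end{cases}
$$

Let

$$X_i=\big(0,\,h_i(-31L+1),\,0,\,h_i(-31L+2),\,0,\dots,h_i(31L-1),\,0\big).$$

The subcurve $(0,h_i(t),0)$ is *tooth $t$*. A tooth is *tall* if its height exceeds $14$, which happens exactly when $|t|<17L$. Note also that $E(t)=20$ for $|t|\le11L$.

Call a list of maps $\varphi_1,\dots,\varphi_J:[m]\to[\mu]$ *$K$-covering* if every $K$-element subset of $[m]$ is mapped onto $[\mu]$ by some $\varphi_e$. Given such a list, the input curves are the concatenations

$$
x_a=(-20)\,X_{\varphi_1(a)}\,(-20)\,X_{\varphi_2(a)}\cdots(-20)\,X_{\varphi_J(a)}\,(-20),\qquad a\in[m].
$$

They have $n=O(JL)$ vertices.

**Lemma 5.** *If the Rotation instance has a solution, then some curve $c$ satisfies $d_{dF}(c,x_a)\le1$ for all $a$.*

*Proof.* Take $s_i$ and $\zeta$ as in (1). Define a zigzag $Z$ in the same way as $X_i$, with height $20+\zeta(t)$ for $|t|\le10L$ and height $E(t)$ otherwise.

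Match tooth $t$ of $Z$ with tooth $t+s_i$ of $X_i$, vertex by vertex, whenever both exist.

- If $|t|\le10L$, the tooth of $X_i$ has height $20$ or $20+2\zeta(t)$. The heights differ by $1$.
- If $|t|>10L$, then $|t+s_i|>9L$. The heights differ by $|E(t)-E(t+s_i)|<1$.

The first $s_i$ teeth of $X_i$ and the last $s_i$ teeth of $Z$ remain, and all have height less than $1$. Match the former to the first vertex of $Z$ and the latter to the last vertex of $X_i$.

Thus $d_{dF}(Z,X_i)\le1$ for every $i$. The curve $c=(-20)\,Z\,(-20)\cdots Z\,(-20)$, with $J$ copies of $Z$, has the required property. ∎

**Lemma 6.** *If the Rotation instance has no solution, then every curve $c$ satisfies $d_F(c,x_a)<2$ for fewer than $K$ indices $a$.*

*Proof.* Suppose there are $K$ such indices. By the covering property, we can choose $a_1,\dots,a_\mu$ among them and an index $e$ with $\varphi_e(a_i)=i$ for all $i$. Reparametrize $x_{a_i}$ as $Y_i:[0,1]\to\mathbb R$ so that it stays at distance less than $2$ from $c$. Then

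$$
|Y_i(\tau)-Y_j(\tau)|<4\qquad\text{for all } i,j,\tau. \tag{3}
$$

*Step 1: the zigzags are synchronized.* Each $Y_i$ has $J+1$ *dips*, that is, maximal subcurves with negative values. Whenever $Y_1=-20$, we have $Y_i<-16$. Between two such times $Y_1$ visits $0$, and then $Y_i>-4$.

The part of a dip below $-16$ is connected. So at the $J+1$ times when $Y_1=-20$, the curve $Y_i$ is in $J+1$ different dips, in order. Consequently, if $Y_1$ is in its $e$-th zigzag and $Y_i>0$, then $Y_i$ is in its own $e$-th zigzag, which is $X_i$.

*Step 2: the teeth are synchronized up to a shift.* For $|t|\le9L$, let $\tau_t$ be the time at which $Y_1$ is at the apex of tooth $t$ of its $e$-th zigzag. Since $Y_1(\tau_t)\ge18$, we have $Y_i(\tau_t)>14$. So at that time $Y_i$ is in a tall tooth of $X_i$, whose index we call $\pi_i(t)$.

During $[\tau_t,\tau_{t+1}]$, the function $Y_1$ decreases to $0$ and then increases. Hence $Y_i<4$ at some time in this interval. The part of a tooth above $14$ is connected, so $\pi_i(t+1)>\pi_i(t)$.

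Suppose some tooth lay strictly between $\pi_i(t)$ and $\pi_i(t+1)$. It would be tall, so during the interval $Y_i$ would successively take the value $0$, a value above $14$, and the value $0$. By (3), $Y_1$ would successively be below $4$, above $10$, and below $4$. This is impossible for a function that decreases and then increases.

Therefore $\pi_i(t)=t+s_i$ for an integer $s_i$. Since the teeth $\pm9L+s_i$ are tall, $|s_i|<8L$.

*Step 3: the shifts form a solution.* Let $0\le t<L$. Then $|t+s_i|<9L$, so tooth $\pi_i(t)$ has height $20+2w_i(t+s_i)$.

Suppose that $w_i(t+s_i)=1$ and $w_j(t+s_j)=-1$. Let $\tau$ be the time at which $Y_i$ is at the apex of tooth $\pi_i(t)$, so that $Y_i(\tau)=22$. Between $\tau_t$ and $\tau$ we have $Y_i>14$, and hence $Y_j>10$. Thus $Y_j$ stays in tooth $\pi_j(t)$, and $Y_j(\tau)\le18$. This violates (3).

By periodicity, the shifts $s_i$ solve the Rotation instance, a contradiction. ∎

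### Proof of Theorem 1

Recall that $d_F\le d_{dF}$. For either distance, Lemmas 5 and 6 give

$$
\mathrm{OPT}\le m\ \text{ if there is a solution},\qquad
\mathrm{OPT}>2^q(1-K/m)\,m\ \text{ otherwise}.
$$

It remains to choose the maps.

*Parameterized hardness.* Let $m=\lceil2^q/\varepsilon\rceil\mu$ and use all $\mu^m$ maps. This list is $\mu$-covering, and $2^q(1-\mu/m)\ge2^q-\varepsilon$. Together with Lemma 4, this is a parameterized reduction from $k$-Clique with $m=O(k)$ and $n\le\mu^m\nu^{O(1)}$. It proves W[1]-hardness. An $f(m)n^{o(m)}$ algorithm would solve $k$-Clique in time $f'(k)\nu^{o(k)}$.

*NP-hardness.* Add all-zero words until $\mu$ is prime, which at most doubles $\mu$. Fix an integer $r\ge2/\varepsilon$ with $2^{q+2-r}\le\varepsilon$. Let $m=\mu^r$, identify $[m]$ with $\mathbb F_\mu^r$, and use all $\mu^{r+1}$ affine maps to $\mathbb F_\mu$.

The values of a uniformly random affine map are uniform and pairwise independent. In a fixed set of $\mu^2$ points, the number of points mapped to a given value has mean $\mu$ and variance less than $\mu$. By Chebyshev's inequality, this number is zero with probability less than $1/\mu$. A union bound over the $\mu$ values shows that the list is $\mu^2$-covering.

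This reduction takes polynomial time. The quantity $K/m=\mu^{2-r}$ is at most both $m^{-1+\varepsilon}$ and $2^{-q}\varepsilon$, which proves both NP-hardness claims.

In both constructions the input curves are distinct, because any two indices are sent to $1$ and $2$ by some map.

*Upper bound.* Let $c$ be any curve and let $r_i$ be its distance to $x_i$. The average cost of an input curve used as the center is at most

$$
\frac1m\sum_{i\ne j}(r_i+r_j)^q\le\frac{2^{q-1}}m\sum_{i\ne j}(r_i^q+r_j^q)=2^q\Big(1-\frac1m\Big)\sum_ir_i^q. \qquad ∎
$$

## 4. The lower bound for DTW

Long runs in an input can force a letter to appear in the center. Here we force each letter to appear as a long, small oscillation, which the center cannot shorten cheaply. Such a letter is then expensive for any input that has no place for it. This lets us impose both subsequence and supersequence constraints on the center.

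### A sandwich problem for strings

Write $S\preceq U$ if $S$ is a subsequence of $U$. Over the alphabet $\{\#,\mathtt a,\mathtt b\}$, put

$$\kappa(1)=\mathtt{ab},\qquad\kappa(-1)=\mathtt{ba},\qquad\kappa(0)=\mathtt a.$$

Given a Rotation instance, let $M=L\,(2L(\mu+1)+1)$ and define

$$
S_i=\#\,\kappa(w_i(0))\,\#\,\kappa(w_i(1))\cdots\#\,\kappa(w_i(M-1))\,\#,
$$

$$
U_1=(\#\mathtt{aba})^{M+L}\#,\qquad U_2=(\#\mathtt{bab})^{M+L}\# .
$$

Consecutive letters of each $S_i$ are different. A *sandwich* is a string $u$ with $S_i\preceq u\preceq U_j$ for all $i$ and $j$.

**Lemma 7.** *A sandwich exists if and only if the Rotation instance has a solution.*

*Proof.* A *cell* of a string is the part between two consecutive symbols $\#$.

Given (1), take

$$u=\#\,\kappa(\zeta(-L))\,\#\,\kappa(\zeta(-L+1))\cdots\#\,\kappa(\zeta(M-1))\,\#.$$

This string embeds cell by cell into $U_1$ and $U_2$. The string $S_i$ embeds into $u$ by sending its cell $\kappa(w_i(t))$ to the cell $\kappa(\zeta(t-s_i))$.

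Conversely, let $u$ be a sandwich, and fix all the embeddings. The number of symbols $\#$ in $u$ is between $M+1$ and $M+L+1$. So each $S_i$ leaves at most $L$ of them unused, and $u$ leaves at most $L$ of those in each $U_j$ unused.

Call a cell of $u$ *spoiled* if

- one of its two bounding symbols is unused by some $S_i$, or
- the images of its bounding symbols in some $U_j$ have another $\#$ between them.

At most $2L\mu+2L$ cells are spoiled. The first $M$ cells form $2L(\mu+1)+1$ groups of $L$ consecutive cells, so some group has no spoiled cell.

Each cell of this group is a subsequence of both $\mathtt{aba}$ and $\mathtt{bab}$. It therefore has length at most two, and cannot contain both $\mathtt{ab}$ and $\mathtt{ba}$.

For each $i$, the cells of the group receive $L$ consecutive cells of $S_i$, say $\kappa(w_i(t+s_i))$ for $t=0,\dots,L-1$. These shifts $s_i$ form a solution. ∎

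### Construction

Let $\ell=|U_1|$. Let $G$ be a positive integer, chosen later, and put $W=G^p$. Assign the values

$$v_\#=0,\qquad v_{\mathtt a}=G+2,\qquad v_{\mathtt b}=2G+4 .$$

A letter with value $v$ has three encodings, in which exponents denote repetition:

| Encoding | Vertices | Length |
|---|---|---|
| light | $(v)$ | $1$ |
| medium | $(v,\,v+1)^W$ | $2W$ |
| heavy | $\big((v)^W(v+1)^W\big)^W$ | $2W^2$ |

Strings are encoded letter by letter. Let $F$ be the light encoding of $(\#\mathtt{ab})^\ell$. The input consists of:

- two *upper curves*, the light encodings of $U_1$ and $U_2$;
- for each $i$, a *lower curve*, formed by the heavy encodings of the letters of $S_i$, with a copy of $F$ between consecutive letters and at both ends.

Thus $m=\mu+2\le\ell$ and $n=O(\ell^2W^2)$. Only six values occur, and all lie in $[0,7G]$.

**Lemma 8.** *If a sandwich exists, then some curve $c$ has $D_p(c,x)=O(\ell^2W)$ for every input curve $x$.*

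*Proof.* Let $c$ be the medium encoding of a sandwich $u$. Note that $|u|\le\ell$.

For each input $x$, there is an embedding of $u$ into the letter sequence of $x$ that uses every heavy letter. For an upper curve, use $u\preceq U_j$. For a lower curve, use $S_i\preceq u$ and place the remaining letters of $u$ in the copies of $F$.

Match each medium letter of $c$ with its image. This costs $0$ if the image is heavy and $W$ if it is light.

There are $O(\ell^2)$ remaining vertices of $x$, all of them light letters. Match each to the last vertex of the most recently matched medium letter, or to the first vertex of $c$ if there is none. Each such pair costs at most $(7G)^p=7^pW$. ∎

**Lemma 9.** *If some curve $c$ has $D_p(c,x)<W^2/2^{p+1}$ for every input curve $x$, then a sandwich exists.*

*Proof.* Fix optimal warping paths from $c$ to all inputs.

A vertex of $c$ has *type* $\sigma$ if it lies in $(v_\sigma-\frac12,\,v_\sigma+\frac32)$. Such a vertex is *good* if all its partners in both upper curves have value $v_\sigma$, and *bad* otherwise. Vertices without a type are ignored.

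A bad vertex contributes at least $G^p=W$ to one of the two upper paths. These paths have total cost less than $W^2/2^p$, so fewer than $W/2$ vertices are bad.

*Claim: every heavy letter $\sigma$ of a lower curve has a good partner of type $\sigma$.*

The heavy letter consists of $W$ pairs of runs, each pair being a run at $v_\sigma$ followed by a run at $v_\sigma+1$. A *witness* of a run is a vertex of $c$ that is matched to a vertex of the run at distance less than $\frac12$.

A run without a witness costs at least $W/2^p$, so there are fewer than $W/2$ such runs. Hence in more than $W/2$ pairs, both runs have a witness. Choose one witness for each run of these pairs.

This gives a sequence of more than $W$ vertices of type $\sigma$ whose positions in $c$ are nondecreasing. Their values lie alternately below and above $v_\sigma+\frac12$, so their positions are strictly increasing. They cannot all be bad, which proves the claim.

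Now list the types of all good vertices in order, and merge consecutive equal letters. Call the resulting string $u$.

By the claim, the letters of $S_i$ map to good vertices of the same types, in nondecreasing order. Consecutive letters of $S_i$ differ, so $S_i\preceq u$.

For each letter of $u$, choose one of its good vertices and a partner of that vertex in the upper curve of $U_j$. These partners spell $u$ and have nondecreasing positions. Consecutive letters of $u$ differ, so the positions are strictly increasing. Thus $u\preceq U_j$. ∎

### Proof of Theorem 2

Combine Lemmas 4, 7, 8 and 9. If the graph has a $k$-clique, then

$$\mathrm{OPT}\le m\cdot O(\ell^2W)^{q/p}.$$

Otherwise,

$$\mathrm{OPT}\ge(W^2/2^{p+1})^{q/p}.$$

The quotient of the two bounds is at least $W^{q/p}\ell^{-C_1}$. On the other hand,

$$m^Cn^{q/(2p)-\varepsilon}\le\ell^{C_2}\,W^{q/p-2\varepsilon}.$$

Here $C_1$ and $C_2$ depend only on $p$, $q$ and $C$.

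Choose $G=\ell^r$ for a constant integer $r$ with $2\varepsilon pr>C_1+C_2$. The gap then exceeds $m^Cn^{q/(2p)-\varepsilon}$. The reduction takes polynomial time and has $m=k+3$, so all three hardness statements follow. ∎

## 5. A matching algorithm for DTW

The algorithm simplifies one input curve and uses it as a skeleton. For each input separately, it finds a few vertices whose insertion makes the skeleton fit that input. It then makes all these insertions at once.

Write $D=D_p$. We repeatedly use the inequality $(a+b)^p\le2^{p-1}(a^p+b^p)$ for $a,b\ge0$.

### The case $m>n$

Here we list the input curves. Given $c$, let $y$ be the input that minimizes $D(c,y)$. Then

$$d_{dF}(y,x_i)\le D(c,y)^{1/p}+D(c,x_i)^{1/p}\le2D(c,x_i)^{1/p}.$$

A warping path between two inputs has fewer than $2n$ pairs, so $D(y,x_i)\le2^{p+1}n\,D(c,x_i)$. This proves Theorem 3 in this case.

### The algorithm for $m\le n$

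Let $K=\lceil\sqrt{n/m}\,\rceil$. Then $K\le n$ and

$$
n/K+mK=O(\sqrt{mn}). \tag{4}
$$

Let $V$ be the set of input vertices. Let $\Delta$ be the set of their pairwise distances, including $0$.

For a warping path $P$, let $\operatorname{sum}(P)$ and $\max(P)$ denote the sum and the maximum of the $p$-th powers of its matched distances. Put

$$\Phi(P)=\operatorname{sum}(P)+mK\max(P).$$

For every input curve $y$ and every $\rho,\theta\in\Delta$, list one curve $z$, constructed as follows.

1. **Simplify.** Keep the first vertex of $y$. Scan the remaining vertices, and keep a vertex exactly when its distance from the last kept vertex exceeds $\rho$. Let $\bar y_1,\dots,\bar y_s$ be the kept vertices.

2. **Fit each input.** An *extension* is a curve $\bar y_1B_1\cdots\bar y_sB_s$, where each $B_j$ is a possibly empty sequence of points of $V$ within distance $\theta$ of $\bar y_j$, and $\sum_j|B_j|\le2K$. For each $i$, find an extension $v^i=\bar y_1B^i_1\cdots\bar y_sB^i_s$ and a warping path $P_i$ between $v^i$ and $x_i$ that together minimize $\Phi(P_i)$.

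3. **Merge.** Output
$$z=\bar y_1\,B_1^1\cdots B_1^m\ \ \bar y_2\,B_2^1\cdots B_2^m\ \cdots\ \bar y_s\,B_s^1\cdots B_s^m.$$

**Running time.** Step 2 reduces to shortest paths. A state $(t,j,b,u)$ records a position $t$ in $x_i$, a skeleton index $j$, the number $b\le2K$ of insertions used, and the current vertex $u\in V$ of the extension. Its cost is the $p$-th power of the distance from $u$ to the $t$-th vertex of $x_i$.

A transition advances $t$, the extension, or both. Advancing the extension changes $(j,b,u)$ either to $(j+1,b,\bar y_{j+1})$ or to $(j,b+1,u')$ with $\|u'-\bar y_j\|\le\theta$. Paths start at $(1,1,0,\bar y_1)$ and end at any state with $t=|x_i|$ and $j=s$.

This graph is acyclic and has polynomial size. For each $\lambda\in\Delta$, compute a cheapest path that uses only states of cost at most $\lambda^p$. One of these paths minimizes $\Phi$.

For rational coordinates, distances can be compared exactly. Estimating the costs within a factor of two changes only the constants below. So the algorithm is also polynomial in the bit model.

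### Analysis

Fix a curve $c$. Moving each vertex of $c$ to a nearest point of $V$ at most doubles its distance to every point of $V$. At the loss of a factor $2^p$, we may therefore assume that all vertices of $c$ lie in $V$.

Put $R_i=D(c,x_i)$ and $R=\min_iR_i$, and let $y$ be an input that attains this minimum. Set

$$g=(R/K)^{1/p}.$$

Let $\rho$ be the largest element of $\Delta$ that is at most $2g$. Let $\theta$ be the largest element that is at most $3R^{1/p}$. For distances between points of $V$, the thresholds $\rho$ and $\theta$ are equivalent to $2g$ and $3R^{1/p}$.

We analyze the curve listed for this triple $(y,\rho,\theta)$.

**Lemma 10.** *For every $i$, we have $\Phi(P_i)=O(n/K+mK)\,R_i$.*

*Proof.* It suffices to exhibit one extension and one path that satisfy this bound.

Fix an optimal path between $c$ and $y$. Call a pair of this path *long* if its distance exceeds $g$. There are at most $K$ long pairs, and none if $R=0$.

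*Step 1: insert the skeleton into $c$.* Traverse the fixed path. At the pair $(l,t)$, do the following in order:

- write $y_t$ if the index $t$ appears for the first time and $y_t$ is kept;
- write $c_l$ if the index $l$ appears for the first time.

The resulting curve $c^+$ is an interleaving of $c$ and the skeleton, and it begins with $\bar y_1$.

Fix $l$. The kept vertices written at pairs $(l,\cdot)$ are consecutive in the skeleton. Two consecutive ones are more than $2g$ apart, so at least one of their two pairs is long. Hence there are at most $2K+1$ of them. Together with $c_l$, they form a contiguous segment of $c^+$.

Extend an optimal path between $c$ and $x_i$ to a path $P^+$ between $c^+$ and $x_i$ as follows. In the segment of $c_l$, match any vertex before $c_l$ to the first partner of $c_l$ in $x_i$. Match the vertices after $c_l$ to its last partner.

Let $e_l$ be the largest $p$-th power of a distance between $c_l$ and one of its partners in $x_i$. Then $\sum_le_l\le R_i$. A kept vertex written at $(l,t)$ costs at most $2^{p-1}(\|y_t-c_l\|^p+e_l)$. Therefore

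$$
\operatorname{sum}(P^+)\le R_i+2^{p-1}\big(R+(2K+1)R_i\big)=O(KR_i),\qquad
\max(P^+)=O(R_i). \tag{5}
$$

*Step 2: turn $c^+$ into an extension.* Suppose $c_l$ was written at $(l,t)$. Its *anchor* is the last kept vertex preceding it in $c^+$.

The anchor is the last kept vertex among $y_1,\dots,y_t$, so it lies within $2g$ of $y_t$. It therefore lies within $R^{1/p}+2g\le3R^{1/p}$ of $c_l$.

If $(l,t)$ is not long, replace $c_l$ by its anchor. This moves it by at most $3g$. At most $K$ vertices of $c$ are not replaced.

Next, contract every replaced vertex into its predecessor whenever that predecessor is a kept or replaced vertex. In this situation the two vertices are the same point.

Apart from the skeleton, what remains is at most $K$ unreplaced vertices and at most one replaced vertex after each of them. All of these lie in $V$ and within $\theta$ of their anchors. So the result is an extension, with at most $n+2K\le3n$ vertices.

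After repeated pairs are deleted, the contraction turns $P^+$ into a warping path $P$ with at most $4n$ pairs. Different pairs of $P$ come from different pairs of $P^+$, and each distance has grown by at most $3g$. Using (5) and $g^p\le R_i/K$, we obtain

$$
\operatorname{sum}(P)=O(KR_i+ng^p)=O(K+n/K)\,R_i,\qquad \max(P)=O(R_i).
$$

This gives the required bound on $\Phi(P)$. ∎

### Proof of Theorem 3

Fix $i$. The merged curve $z$ is obtained from $v^i$ by inserting at most $2mK$ vertices, none of them before the first vertex.

Let $u$ be an inserted vertex, and let $u'$ be the last vertex of $v^i$ that precedes it in $z$. Both lie within $\theta$ of the same skeleton vertex, so $\|u-u'\|\le2\theta\le6R^{1/p}$.

Match $u$ to the last partner of $u'$ in $P_i$. Doing so for every inserted vertex gives a warping path between $z$ and $x_i$. Each new pair costs $O(R+\max(P_i))$. By Lemma 10 and (4),

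$$
\begin{aligned}
D(z,x_i)&\le\operatorname{sum}(P_i)+O(mK)\big(R+\max(P_i)\big)\\
&=O\big(\Phi(P_i)+mKR\big)\\
&=O(\sqrt{mn})\,R_i .
\end{aligned}
$$

The same curve $z$ satisfies this for every $i$, and $\sqrt{mn}\le n$ because $m\le n$. Raising to the power $q/p$ and summing over $i$ gives the approximation ratio. ∎
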